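\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
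\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\yes}{\text{yes}}
\newcommand{\no}{\text{no}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Naturally reductive spaces in dimensions 7 and 8]{A short proof of the classification of 7- and 8-dimensional naturally reductive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Storm's classification of the irreducible naturally reductive spaces of dimension 7 and 8. Outside a few explicit families, each such space is an abelian extension of a six-dimensional product of planes, Hermitian symmetric spaces and flag manifolds. Its type and its canonical base space are read off from a symmetric matrix of size at most two. Four rows of the original table are corrected.
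\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold is naturally reductive if it carries a metric connection whose torsion is a $3$-form and whose torsion and curvature are parallel. When the torsion vanishes one recovers the symmetric spaces of Cartan \cite{Cartan}.

With torsion, complete lists exist only in low dimensions. Dimensions $3$ to $5$ were treated in \cite{TV,KV4,KV5} and dimension $6$ in \cite{AFF}. Storm \cite{Storm} settled dimensions $7$ and $8$. His proof uses the lower-dimensional lists and the theory of $(\fk,B)$-extensions from \cite{StormC,StormS}. It bounds the stabilizers of $3$-forms, lists candidate pairs of Lie algebras and candidate base spaces, and tests them one at a time. We know of no other proof.

\subsection{Results}
We prove both of Storm's theorems, including the columns on duals, parameters and canonical base spaces. As in \cite{Storm}, only irreducible spaces are listed. A space is of \emph{type I} if its transvection algebra is semisimple, and of \emph{type II} otherwise. The results are Theorems \ref{thm:I} and \ref{thm:II}. Four rows of the type II table in the arXiv version of \cite{Storm} need a correction, which is explained in Remark \ref{rem:corr}.

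The simplification is to treat both types and both dimensions together. We enlarge the holonomy algebra to the sum of its projections to the ideals of the transvection algebra. This fibres the space over a product. If the holonomy acts non-trivially on the fibre, a dimension count leaves four kinds of spaces. If it acts trivially, the fibre is at most half as large as the base, and then the base must have dimension $6$. The tables follow by linear algebra in a fibre of dimension $1$ or $2$.

We quote only the dictionary between spaces and Lie algebras, Kostant's theorem, Cartan's list, and textbook facts on Lie algebras and their smallest representations. No result of \cite{Storm,StormC,StormS} and no classification of naturally reductive spaces in lower dimensions is used.

Several ideas are borrowed. Reduction by an isotropic ideal is due to Medina and Revoy \cite{MR}. The separation into compact, non-compact and nilpotent parts goes back to Gordon \cite{Gordon}. Canonical base spaces, partial duals and formula \eqref{eq:ext} are Storm's, and Lemmas \ref{lem:red} and \ref{lem:noncompact} are in \cite{StormS}; we include proofs. Fibrations of this kind for general parallel torsion were studied by Cleyton, Moroianu and Semmelmann \cite{CMS}. Abelian bundles also appear in recent work on the Hermitian side \cite{BP,LM}.

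\section{Preliminaries}

Spaces are complete and simply connected, and the connection is part of the structure. A space is determined by its \emph{infinitesimal model}, that is, its torsion $T$ and curvature $R$ on one tangent space $\m$. We put $n=\dim\m$.

A \emph{naturally reductive decomposition} is a Lie algebra $\g=\h\oplus\m$ in which the subalgebra $\h$ acts on $\m$ by skew maps and $\ip{[x,y]_\m}{z}$ is alternating on $\m$. It induces the model
\[
T(x,y)=-[x,y]_\m,\qquad R(x,y)=-\ad([x,y]_\h)|_\m .
\]
Each model is induced by a unique decomposition in which $\h=[\m,\m]_\h$ and $\h$ acts faithfully on $\m$. Then $\g$ is the \emph{transvection algebra}. A model is \emph{regular} if it belongs to a space. Take any decomposition inducing it, let $G$ be the simply connected group of $\g$, and let $H$ be the connected subgroup of $\h$. The model is regular exactly when $H$ is closed, and the space is then $G/H$. For all this see \cite{AS,Nomizu,Tricerri}.

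Call an invariant non-degenerate symmetric form $Q$ on $\g$ \emph{admissible} for a subalgebra $\h$ if it is positive definite on $\h^\perp$.

\begin{theorem}[Kostant \cite{Kostant}; see also \cite{DZ}]
A transvection algebra $\g=\h\oplus\m$ has a unique admissible form $Q$ with $\h^\perp=\m$ that extends the metric of $\m$.
\end{theorem}

Conversely, an admissible form gives a naturally reductive decomposition with $\m=\h^\perp$. Since $Q(h,[x,y])=Q([h,x],y)$, we have $\h=[\m,\m]_\h$ exactly when $\h$ acts faithfully on $\m$. In that case we call $(\g,\h,Q)$ a \emph{triple}. Thus isomorphism classes of models and of triples are the same thing.

In a triple, $\h$ contains no non-zero ideal of $\g$. Moreover $\h$ is compact and $\ad\h$ is skew for some Euclidean metric on $\g$. We write $W^\h$ for the fixed vectors of a module $W$.

A model is \emph{reducible} if $T\in\Lambda^3\m'\oplus\Lambda^3\m''$ for an orthogonal splitting $\m=\m'\oplus\m''$ with non-zero summands. A triple \emph{splits} if $\g$ is an orthogonal sum of non-zero ideals $\g',\g''$ with $\h=(\h\cap\g')\oplus(\h\cap\g'')$.

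\begin{lemma}\label{lem:red}
A triple that splits is reducible. A reducible triple with $T\ne0$ splits.
\end{lemma}

\begin{proof}
The first claim is clear. For the second we may take $\m'$ and $\m''$ to be $\h$-invariant. Indeed, if $\ker T\neq0$, choose $\m''=\ker T$. If $\ker T=0$, then $h\cdot T=0$ gives $T(x,y,hz)=0$ for $x,y\in\m'$ and $z\in\m''$, so $hz\in\m''$.

Now $[\m',\m'']$ is orthogonal to $\h$ and to $\m$, so it vanishes. The subalgebras generated by $\m'$ and $\m''$ therefore commute and span $\g$. They are orthogonal because $Q$ is invariant. They contain $[\m',\m']_\h$ and $[\m'',\m'']_\h$ respectively, and these span $\h$.
\end{proof}

Fix a triple. Let $\s=\g_1\oplus\dots\oplus\g_p$ be the sum of all simple ideals of $\g$, and let $\fd$ be its centralizer. Then $\g=\s\oplus\fd$, the summands $\g_i$ and $\fd$ are mutually orthogonal, and $\fd$ has no simple ideal. Let $\fk$ be the projection of $\h$ to $\fd$. Let $\n\subset\fd$ be the nilradical and $\z$ its centre, and put $V=\fd\cap(\fk+\z)^\perp$. The next result is all the structure theory we need.

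\begin{proposition}\label{prop:str}
\begin{enumerate}
\item[(i)] We have $V\subset\m$, $\fd=(\fk+\z)\oplus V$, $\n=V\oplus\z$, $[V,V]\subset\z$ and $\fd\cap\z^\perp\subset\n$.
\item[(ii)] Two vectors $v,w\in V$ commute if and only if $w\perp[\fk,v]$. Hence $V^\fk=0$, and $\z$ is the largest abelian ideal of $\g$.
\item[(iii)] The $\fk$-modules $[\fk,\z]$ and $[\fk,\fk]$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
We take orthogonal complements inside $\fd$. Let $\fa$ be a maximal isotropic ideal of $\fd$ and put $\fu=\fa^\perp$. Invariance of $Q$ gives $[\fa,\fu]=0$. The space $\fk^\perp\subset\m$ is positive definite, so it meets $\fa$ trivially. Hence $\fd=\fk+\fu$.

By maximality, $\fu/\fa$ has no non-zero isotropic $\fd$-submodule. So all its submodules are non-degenerate, and it is a direct sum of irreducible ones. Each summand is an ideal of $\fu/\fa$ with no proper non-zero characteristic ideal, so it is abelian or semisimple. The preimage of a semisimple summand is a central extension of it, and its derived algebra would be a semisimple ideal of $\fd$. There is no such ideal. Thus $[\fu,\fu]\subset\fa$, and $\fu\subset\n$.

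An element of $\fk\cap\n$ acts by a map that is both skew and nilpotent, so it is central. From $\n=\fu+(\fk\cap\n)$ we get $[\n,\n]\subset\fa\subset\z$. Therefore $V\subset\z^\perp\subset\fu\subset\n$. As $V\subset\fk^\perp$ is positive definite, $\fd=(\fk+\z)\oplus V$. Intersecting with $\n$ gives $\n=V\oplus\z$. This proves (i).

The bracket $[v,w]\in\z$ is orthogonal to $V$ and $\z$, and $Q(k,[v,w])=\ip{[k,v]}{w}$. This gives the criterion in (ii). In particular $V^\fk\subset V\cap\z=0$. An abelian ideal lies in $\n$. Its projection to $V$ is a commutative $\fk$-submodule, so by the criterion it lies in $V^\fk=0$.

Finally $[\fk,\z]\perp\fu$, so $[\fk,\z]\subset\fa$ and $[\fk,\z]=[\fk,\fa]$. The module $\fa$ is dual to $\fd/\fu=\fk/(\fk\cap\fu)$, and $\fk\cap\fu$ is central. This gives (iii).
\end{proof}

In particular, the triple is of type I exactly when $\z=0$.

\begin{definition}
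The \emph{canonical base space} is the model of the decomposition $\g=(\h+\z)\oplus(\m\cap\z^\perp)$. We put $\h_0=\s\cap(\h+\z)$.
\end{definition}

Storm introduces this space through $(\fk,B)$-extensions. His conditions \cite[Prop.~2.11]{Storm} ensure that the fibre direction is the projection of the largest abelian ideal, as it is here.

The canonical base space is the product of the model of $(\s,\h_0,Q|_\s)$ and the flat space $V$. To see this, write $\m\cap\z^\perp=\m_0\oplus V$ orthogonally. By (i), $\m_0\subset\s\oplus(\z\cap\z^\perp)$. So $\m_0$ projects isometrically onto a complement of $\h_0$ in $\s$, and this complement is orthogonal to $\h_0$. Modulo $\z$ the projection changes nothing, and $V$ is abelian and commutes with $\s$.

\begin{lemma}\label{lem:noncompact}
Let $\g$ be simple and non-compact. Let $\fl$ be a subalgebra that is skew for a Euclidean metric on $\g$ and has an admissible form $Q$. Then $(\g,\fl)$ is a Riemannian symmetric pair.
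\end{lemma}

\begin{proof}
There is a Cartan decomposition $\g=\fu\oplus\mathfrak q$ with $\fl\subset\fu$. Suppose that $0\ne x\in\fu$ is orthogonal to $\fl$ for the Killing form. If $\g$ is not complex, then $Q$ is a multiple of the Killing form. So $x$ and $\mathfrak q$ lie in $\fl^\perp$ and have opposite signs. If $\g$ is complex with complex Killing form $K$, then $Q=\operatorname{Re}(\lambda K)$ for some $\lambda\in\C$. So $x$ and $ix$ lie in $\fl^\perp$ and $Q(ix,ix)=-Q(x,x)$. Both cases contradict admissibility, so $\fl=\fu$.
\end{proof}

Suppose that $\s$ is compact. We say that the triple \emph{has a dual} if there is a triple $(\g^*,\h^*,Q^*)$ with $\s^*$ non-compact such that the pairs $(\g,\h)$ and $(\g^*,\h^*)$ have isomorphic complexifications. Write $\pr_i$ for the projection to $\g_i$. The next lemma decides every entry of the dual columns.

\begin{lemma}\label{lem:dual}
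Let $\s$ be compact.
\begin{enumerate}
\item[(a)] If $\z$ is central and some $(\g_i,\pr_i\h_0)$ is a symmetric pair, then a dual exists.
\item[(b)] If the $\g_i$ are pairwise non-isomorphic and no $(\g_i,\pr_i\h_0)$ is a symmetric pair, then no dual exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) The pair $(\s,\h_0)$ is compatible with complexification. In a dual, a non-compact simple ideal $\g_i^*$ is thus a real form of some $\g_i\otimes\C$. Since $Q^*$ is admissible for $(\s^*,\h_0^*)$, it is admissible for $(\g_i^*,\pr_i\h_0^*)$. By Lemma \ref{lem:noncompact} this pair is symmetric, and then so is $(\g_i,\pr_i\h_0)$.

(a) Say $i=1$. The algebra $\fl_1=\pr_1\h_0$ is its own normalizer and is an ideal of $\pr_1\h$, so $\fl_1=\pr_1\h$. Replace $\g_1$ by its symmetric dual $\g_1^*=\fl_1\oplus\mathfrak q$ and keep $\h$. We construct the inverse $C$ of $Q^*$, a form on linear functionals. It must be invariant, non-degenerate and positive on the annihilator $\Ann\h$.

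Let $C_1$ be the inverse of the Killing form of $\g_1^*$. For $j>1$ let $C_j$ be the inverse of minus the Killing form of $\g_j$. Let $C_\fd$ be the inverse of $Q|_\fd$, and let $z_a$ be a basis of $\z$. Put
\[
C=\varepsilon C_1+C'+t\sum_a z_a\otimes z_a,\qquad C'=C_\fd+\sum_{j>1}C_j .
\]
This form is invariant. The space $\Ann\h$ is the $C$-orthogonal sum of the dual of $\mathfrak q$, where $C$ is positive for $\varepsilon>0$, and of $E=\Ann(\h+\mathfrak q)$.

By Proposition \ref{prop:str}(i), $C'\geq0$ on $E\cap\Ann\z$, and a null vector there vanishes on $V$ and on every $\g_j$ with $j>1$. It also vanishes on $\h_0$. Hence it vanishes on $\fl_1$, then on $\s^*$, then on $\fk$, so it is zero. It follows that $C$ is positive on $E$ if we first take $t$ large and then $\varepsilon$ small. It is non-degenerate for all but finitely many $t$.
\end{proof}

\section{Classification of the infinitesimal models}

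In this section we list all irreducible triples with $n\in\{7,8\}$, whether or not they are compact or regular. Put $\fl_i=\pr_i\h$ and $\m_i=\m\cap\g_i$, so that $\g_i=\fl_i\oplus\m_i$. Define
\[
\fl=\fl_1\oplus\dots\oplus\fl_p\oplus(\fk+\z),\qquad
\fb=\m_1\oplus\dots\oplus\m_p\oplus V,\qquad \f=\fl\cap\m .
\]
Then $\g=\fl\oplus\fb$, $\fl=\h\oplus\f$ and $\m=\fb\oplus\f$. The \emph{base} $\g=\fl\oplus\fb$ is the product of the flat space $V$ and of the triples $(\g_i,\fl_i,Q)$ with $\m_i\neq0$. We call $\f$ the \emph{fibre}. Proposition \ref{prop:str}(iii) gives a counting rule.

\begin{enumerate}
\item[(M)] The $\h$-module $\fl$ is a sum of trivial modules and simple ideals of $\h$. A simple ideal $\e$ occurs once in each $\fl_i$ to which it projects non-trivially, and twice in $\fk+\z$ if it projects non-trivially to $\fd$. Its multiplicity in $\f$ is one less than in $\fl$. If $\m_i=0$, then the module $\g_i$ occurs in $\f$, because $\g_i\not\subset\h$.
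\end{enumerate}

\subsection{The simple factors}
We denote a pair by the corresponding space, and abbreviate
\begin{gather*}
\F=SU(3)/T^2,\qquad Z=Sp(2)/(Sp(1)\times S^1),\\
\Gr=SO(5)/(SO(3)\times SO(2)).
\end{gather*}
The subscripts $\st$ and $\ir$ mark standard and irreducible embeddings.

\begin{lemma}\label{lem:simple}
Let $(\g,\fl,Q)$ be a triple with $\g$ simple and $d=\dim\g/\fl\leq8$. Either $(\g,\fl)$ is a Riemannian symmetric pair, or it is one of the following.
\[
\begin{array}{c|l}
d=3,5& SU(2),\quad SU(3)/SU(2)_\st\\
d=6& \F,\quad Z,\quad G_2/SU(3)\\
d=7& SU(3)/S^1,\quad SO(5)/SO(3)_\ir,\quad SO(5)/SO(3)_\st,\\
   & Sp(2)/Sp(1)_\st,\quad SU(4)/SU(3),\quad Spin(7)/G_2\\
d=8& SU(3),\quad SO(5)/T^2
\end{array}
\]
Here $S^1$ stands for any line in $\su(3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:noncompact} we may assume that $\g$ is compact and $T\ne0$. Then $\ker T=0$ by Lemma \ref{lem:red}. Under a Cartan subalgebra of $\fl$, the space $\m$ is the sum of a fixed part and at most four planes. The weights of these planes span the dual of the Cartan subalgebra.

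Suppose that $\rank\fl=\rank\g$. The weights are then pairwise non-proportional roots. As $T\ne0$, three of them sum to zero for suitable signs. A fourth plane with weight outside their span would lie in $\ker T$. So $\g$ has rank $2$, and $\fl$ omits three or four positive roots of $A_2$, $B_2$ or $G_2$. This gives $\F$, $Z$, $SO(5)/T^2$, $G_2/SU(3)$, and the symmetric pairs $\Gr$ and $G_2/SO(4)$.

Suppose that $\rank\fl<\rank\g$. The fixed part is non-zero, so there are at most three planes and $\rank\fl\le3$.

If $\rank\fl\leq1$, then $\dim\g\le11$, so $\g$ is $\su(2)$, $\su(3)$ or $\so(5)$. The algebra $\su(2)$ has two non-trivial representations on $\C^3$ and three on $\R^5$. We obtain the listed pairs and the symmetric pair $SU(3)/SO(3)$.

If $\rank\fl=2$, then $\dim\g\ge15$ and $\dim\fl\geq7$. So $\fl$ is $\su(3)$, $\fsp(2)$ or $\g_2$. In the first two cases $\dim\g\le18$, so $\g=\su(4)$ with the standard embedding, and the second pair is symmetric. In the third case $\dim\g\le22$. As $\g_2$ has no non-trivial representation of dimension below $7$ and only one of dimension $7$, we get $Spin(7)/G_2$.

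If $\rank\fl=3$, then $\dim\g\ge24$ and $\dim\fl\ge16$. So $\fl$ is $\g_2\oplus\su(2)$, $\fsp(3)$ or $\so(7)$. Only $\so(7)$ acts faithfully on $\R^d$, and it needs $d\geq7$. No simple algebra has dimension $29$, so $d=7$. But $\so(7)$ fixes no non-zero $3$-form on $\R^7$.
\end{proof}

Together with Cartan's list \cite[Ch.~X]{Helgason}, the lemma has two consequences. Here ``dual'' means the non-compact symmetric dual.
\begin{enumerate}
\item[(S1)] If $d\le5$ and $\su(2)$ is an ideal of $\fl$, then the pair is $SL(2,\C)/SU(2)$ or $SU(3)/SU(2)_\st$, or it is $S^4$, $\C P^2$, $SU(3)/SO(3)$ or a dual of one of these three. Except in the first case, this ideal has an irreducible summand of dimension $4$ or $5$ in $\m$.
\item[(S2)] If $d\le7$ and $\fl$ has non-zero centre, then the pair is $\F$, $Z$ or $SU(3)/S^1$, or it is $S^2$, $\C P^2$, $\C P^3$, $\Gr$ or a dual of one of these four.
\end{enumerate}

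\begin{proposition}\label{prop:zero}
The irreducible triples with $n\in\{7,8\}$ and $\f=0$ are given by the eight pairs with $d=7,8$ in Lemma \ref{lem:simple}, each with one parameter, and by $SL(3,\C)/SU(3)$, with two parameters.
\end{proposition}

\begin{proof}
If $\h=\fl$, then $\z\subset\h$, so $\z=0$ and $\g=\s$. As the triple does not split, $\g$ is simple. If $\g$ is not complex, $Q$ is a multiple of the Killing form, and $T\ne0$ exactly when the pair is not symmetric. If $\g$ is complex, its complex dimension is $n$, so $\g=\fsl(3,\C)$. For $Q=\operatorname{Re}(\lambda K)$ we have $\m=i\lambda^{-1}\su(3)$. This is positive when $\operatorname{Re}\lambda>0$, and then $T\neq0$ exactly when $\lambda\notin\R$; compare \cite{OR}.
\end{proof}

\subsection{Non-trivial action on the fibre}
For a compact algebra $\fk$ and an orthogonal $\fk$-module $V$, let $V\oplus\fk^*$ be the Lie algebra in which $\fk^*$ is central and $[v,w](k)=\ip{kv}{w}$. Its simply connected group is denoted by $Nil(\fk,V)$, as these are the nilmanifolds of \cite{Gordon}.

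\begin{proposition}\label{prop:nonab}
The irreducible triples with $n\in\{7,8\}$ and $[\h,\f]\ne0$ are as follows. All are regular.
\begin{enumerate}
\item[(A)] $\g=\fk\ltimes(V\oplus\fk^*)$ and $\h=\fk$, where $(\fk,V)$ is $(\su(2),\R^4)$, $(\su(2),\R^5)$, $(\fu(2),\R^4)$ or $(\su(3),0)$, and $V$ is irreducible or zero. There are $1,1,2,1$ parameters respectively.
\item[(B)] $\g=\g_1\oplus\su(2)$ and $\h$ is the graph of a surjection $\fl_1\to\su(2)$. Here $(\g_1,\fl_1)$ is any pair in {\rm(S1)} other than $SL(2,\C)/SU(2)$. There are two parameters.
\item[(C)] $\g=\g_1\oplus\fu(2)$ and $\h$ is the graph of an isomorphism $\fl_1\to\fu(2)$. Here $(\g_1,\fl_1)$ is $\C P^2$ or its dual. There are three parameters.
\item[(D)] $\g=\su(3)\oplus\su(3)$ and $\h$ is the diagonal. There are two parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
By (M) some simple ideal $\e$ of $\h$ occurs in $\f$. Since $\dim\f\leq8$, it is $\su(3)$ or $\su(2)$. If $\e=\su(3)$, then $\m=\f\cong\e$, so $\h=\e$ and $\g=\fl$ consists of two copies of $\e$. By (M) we are in case (D), or else $\s=0$ and $V=0$.

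Let $\e=\su(2)$, so that $\dim\fb\le5$. Then $[\e,\fb]$ is zero or an irreducible $\e$-module of dimension $3$, $4$ or $5$.

Suppose that $\dim[\e,\fb]\le3$. We show that $\g^\e$ commutes with its orthogonal complement $[\e,\g]$. By (S1), every $\g_i$ on which $\e$ acts non-trivially is $\su(2)$ or $\fsl(2,\C)$, and then $\g_i^\e=0$. In $\fd$, each of $[\e,\fk]$, $[\e,\z]$ and $[\e,V]$ is zero or a copy of $\e$. So $\fk^\e$ acts trivially on them by Schur's lemma. The space $\z^\e+V^\e$ commutes with $[\e,\fk]$, which is the projection of $\e$. It commutes with $\z$, and with $[\e,V]$ by Proposition \ref{prop:str}(ii). Hence $\g^\e$ and $[\e,\g]$ are ideals, and $\h=\h^\e\oplus\e$. As the triple does not split, $\g^\e=0$. Then $3$ divides $n$, which is false.

So $\dim[\e,\fb]\ge4$, and $\f$ is $\e$ or $\e\oplus\R$. A non-zero $\m_j$ has dimension at least $2$, and so has a non-zero $\fk$-submodule of $V$. Therefore $\fb=V=[\e,V]$ or, after renumbering, $\fb=\m_1$. By (M), $\e$ occurs exactly twice in $\fl$, and every $\g_i$ with $\m_i=0$ is one of these copies. If $\fb=V$, both copies lie in $\fk+\z$, so $\s=0$. Two cases remain.

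\case{Case $\fb=\m_1$}
One copy of $\e$ lies in $\fl_1$, and the other must be $\g_2=\su(2)$. By (M), $\fk$ is abelian and $[\fk,\z]=0$. As $V=0$, the ideal $\fd$ is abelian. The kernel of $\h\to\fl_1$ commutes with $\e$, so it acts trivially on $\m_1\oplus\f$ and is zero. Thus $\dim\fd=\dim\f-3\le1$. If $\fd=0$, we get (B). If $\fd=\R$, then $\dim\m_1=4$, and $\h$ projects onto $\fd$ because the triple does not split. So $\fl_1$ has a centre, and we get (C).

\case{Case $\s=0$}
Here $\h=\fk$. This algebra meets the nilradical trivially, so $\g=\fk\ltimes\n$. The ideal $\z\cap\m$ is positive definite and orthogonal to $\h$. It is zero because the triple does not split. Hence $Q$ embeds $\z$ into $\fk^*$.

Put $\z'=[\fk,\z]+[V,V]\subset\z$. By invariance, $\z'\perp\z$. If $k\in\fk$ is orthogonal to $\z'$, then $[k,V]=0$ and $[k,\z]\subset\z\cap\m=0$, so $k=0$. Thus $\z'$ maps onto $\fk^*$. So $\z=\z'\cong\fk^*$ is isotropic, and the bracket on $V$ is the one in (A). Finally $\e\subset\fk$ and $\dim\fk=n-\dim V$, which leaves the four listed pairs.

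\smallskip
It remains to find the admissible forms. In (A), $Q$ is determined by its restriction to $\fk$, which may be any negative definite invariant form. In (B), (C) and (D), $Q$ has one coefficient on each simple or central ideal. In (B) and (C) the sign on $\g_1$ is fixed by $\m_1$. If an ideal of $\h$ sits diagonally in two copies of itself with coefficients $a$ and $b$, its orthogonal complement there is positive exactly when $a^{-1}+b^{-1}>0$. These conditions define non-empty open sets. The torsion vanishes only in (D) with $a=b$, and we exclude this value.

None of these triples splits. One summand would contain $\e$, and hence the ideal generated by $[\e,\g]$. In (B) and (D) this ideal is $\g$. In (C) it is $\s$, and $\h$ does not split along $\s\oplus\fd$. In (A) it contains $\n$, and $\n^\perp\subset\n$.

In (A) the space is $Nil(\fk,V)$. In the other cases $H$ is closed, since it is a compact group times at most one closed one-parameter group.
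\end{proof}

\subsection{Trivial action on the fibre}
Let $B$ be a product of flat planes and of triples $(\g_i,\fl_i,Q)$ from (S2) other than $SU(3)/S^1$. Let $(T_B,R_B)$ be its model on $\fb=\bigoplus\m_i\oplus V$, where $V$ is the sum of the planes. Put $\fl_\s=\bigoplus\fl_i$, and let $\fc_\s$ be its centre. Let $\ft\subset\so(V)$ be spanned by the rotations of the planes, and put $\fc=\fc_\s\oplus\ft\subset\so(\fb)=\Lambda^2\fb$.

Take a Euclidean space $\f\neq0$ with orthonormal basis $\xi_a$, and an injective linear map $\varphi\colon\f\to\fc$. The \emph{abelian extension} of $B$ by $\varphi$ is the following pair of tensors on $\fb\oplus\f$:
\begin{equation}\label{eq:ext}
T=T_B-\sum_a\varphi(\xi_a)\wedge\xi_a,\qquad R=R_B+\sum_a\varphi(\xi_a)\otimes\varphi(\xi_a).
\end{equation}

Suppose that $\dim B=6$ and that $B$ has several factors. Then each factor contributes to $\fc$ the line spanned by its complex structure $J_i$. So $\varphi(\xi)=\sum_i\ip{v_i}{\xi}J_i$ for vectors $v_i$ that span $\f$. We call $\varphi$ \emph{connected} if the $v_i$ cannot be divided into two non-empty, mutually orthogonal families. In particular no $v_i$ is then zero. If $B$ has one factor, every $\varphi$ counts as connected.

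\begin{proposition}\label{prop:ab}
An irreducible triple with $n\in\{7,8\}$, $\f\ne0$ and $[\h,\f]=0$ is an abelian extension with $\dim B=6$ and $\varphi$ connected. Conversely, every such extension is an irreducible model. Up to isometries of $\f$, each model arises from only finitely many data $(B,\varphi)$.
\end{proposition}

\begin{proof}
Since $\h$ projects onto each $\fl_i$ and onto $\fk$, we have $[\fl,\fl]=[\h,\fl]\subset\h$. Hence $\f\perp[\fl,\fl]$, which means that $\f$ is central in $\fl$. By (M), $\fk$ is abelian and every $\m_i$ is non-zero. As $V^\fk=0$, the space $V$ is a sum of $\fk$-invariant planes. Put $\varphi(\xi)=\ad\xi|_\fb$. For $x,y\in\fb$ we have
\[
[x,y]_\f=\sum_a\ip{\varphi(\xi_a)x}{y}\,\xi_a,\qquad [x,y]_\h=[x,y]_\fl-[x,y]_\f ,
\]
and this gives \eqref{eq:ext}.

By irreducibility $\varphi$ is non-zero on each factor, so (S2) applies to each $(\g_i,\fl_i)$. If $SU(3)/S^1$ occurs, it is the whole base and $\fl$ is abelian. In that case enlarge $\fl_1$ to a Cartan subalgebra. This moves a line from $\fb$ to $\f$ and keeps $\f$ central in $\fl$, so \eqref{eq:ext} holds with $B=\F$.

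Now $\dim\fb$ is even. The map $\varphi$ is injective because $\ker\varphi\subset\ker T$. Since $\fc$ is abelian,
\[
1\le n-\dim\fb=\dim\f\le\dim\fc\le\tfrac12\dim\fb .
\]
Hence $\dim\fb=6$. If $\varphi$ were not connected, \eqref{eq:ext} would be reducible.

For the converse, let $(B,\varphi)$ be given. Make $V\oplus\f$ a Lie algebra with $\f$ central and $[v,w]=\sum_a\ip{\varphi(\xi_a)v}{w}\xi_a$. Extend $Q$ from $\s=\bigoplus\g_i$ by zero on $\ft$, and define $\pi\colon\fl_\s\oplus\ft\to\f$ by $\ip{\pi l}{\xi}=Q(l,\varphi\xi)$. Put
\begin{gather*}
\tilde\g=\s\oplus\bigl(\ft\ltimes(V\oplus\f)\bigr),\qquad
\tilde\h=\{l-\pi l: l\in\fl_\s\oplus\ft\},\\
\tilde\m=\fb\oplus\{\hat\xi:\xi\in\f\},\qquad \hat\xi=\xi+\varphi\xi-\pi\varphi\xi .
\end{gather*}
Then $\tilde\h$ is a subalgebra that acts faithfully on $\fb$. The vectors $\hat\xi$ commute with $\tilde\h$ and with each other, and $\hat\xi\equiv\xi$ modulo $\tilde\h$. For $x,y\in\fb$ we have $[\hat\xi,x]=\varphi(\xi)x$ and
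\[
[x,y]\equiv-T_B(x,y)+\sum_a\ip{\varphi(\xi_a)x}{y}\,\hat\xi_a\pmod{\tilde\h}.
\]
So $\tilde\g=\tilde\h\oplus\tilde\m$ is a naturally reductive decomposition with model \eqref{eq:ext}. Its transvection algebra is $\g=\tilde\m+[\tilde\m,\tilde\m]$, which contains each $\g_i$ as an ideal, and $\h=\g\cap\tilde\h$.

In any triple, $\m^\h$ is a subalgebra whose adjoint action preserves $\h$, $\m$ and $Q$. It is compact because $Q$ is positive on it. We claim that $\f$, identified with the space of the $\hat\xi$, is a maximal abelian subalgebra of $\m^\h$. By \eqref{eq:ext}, a vector of $\fb$ killed by $\h$ and by $\varphi(\f)$ is killed by the image $\fl_\s$ of $R_B$. So it lies in $V$. It is zero because $\varphi$ is non-zero on each plane. This proves the claim.

Maximal abelian subalgebras are conjugate, so the model determines $\f$ up to automorphisms. By \eqref{eq:ext} it then determines $B$ and the weights of $\f$ on $\fb$. This leaves finitely many choices of $\varphi$.

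Finally suppose that the triple splits as $\g'\oplus\g''$. By maximality $\f=\f'\oplus\f''$ splits too. Each $\m_i$ lies in a simple ideal, and hence in $\g'$ or $\g''$. The same holds for each plane $P$, because $P=[\xi,P]$ for some $\xi$ in $\f'$ or $\f''$. The vector $v_i$ lies in the same summand as its factor. By connectedness all factors lie in one summand, say $\g'$. Then $\varphi(\f'')=0$, so $\m\subset\g'$, a contradiction.
\end{proof}

We keep this notation. Let $U=[V,V]\subset\f$, which is the span of the vectors $v_i$ of the planes. Let $S$ and $N$ be the simply connected groups of $\s$ and $V\oplus U$. Define a symmetric operator $A$ on $U^\perp\subset\f$ and a subspace $\f_0$ by
\[
\ip{A\xi}{\eta}=Q(\varphi\xi,\varphi\eta),\qquad \f_0=\ker(A-1).
\]
Let $\fc_0$ be the kernel of $\pi$ on the part of $\fc_\s$ that belongs to the compact $\g_i$.

\begin{lemma}\label{lem:read}
Consider an extension as in Proposition \ref{prop:ab}.
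\begin{enumerate}
\item[(i)] It is regular if and only if $\fc_0$ is \emph{rational}, that is, generates a closed torus in $S$. The space is then $(S\times N)/H$, where
\[
\Lie H=\{l-\pi l:\ l\in\fl_\s,\ \pi l\in U\}.
\]
\item[(ii)] The ideal $\z$ is central, and $\h_0=\fl_\s\cap\varphi(\f_0)^\perp$. The model is of type I if and only if $\f_0=\f$. If $\f_0=0$, its canonical base space is $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group of $\tilde\h$ is the product of the vector group $\ft$ and a subgroup of $L\times\f$, where $L\subset S$ is the closed subgroup of $\fl_\s$. This subgroup contains the compact group $[L,L]$. The quotient $L/[L,L]\times\f$ is a torus times a vector group, and only the compact $\g_i$ contribute to the torus. A connected subgroup of such a product is closed exactly when its Lie algebra meets that of the torus in a rational subspace. Here that intersection is $\fc_0$.

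A vector orthogonal to $U$ and to $\pi(\fc_\s)$ lies in $\ker\varphi=0$. So $\s+V+U+\tilde\h=\tilde\g$. Hence $S\times N$ is transitive, with the stated isotropy algebra.

(ii) Let $\varphi_\ft$ be the $\ft$-component of $\varphi$; its kernel is $U^\perp$. Then $\g=\s\oplus\fd$ with
\[
\fd=V+U+\{\xi-\pi\varphi\xi+\varphi_\ft\xi:\ \xi\in\f\}.
\]
The nilradical consists of the elements of $\fd$ with no $\ft$-component. Its centre is therefore $\z=U\oplus(1-A)U^\perp$. This is the orthogonal complement of $\f_0$ in $\f$, and it is central in $\tilde\g$. An element $l\in\s$ lies in $\h+\z$ exactly when $l\in\fl_\s$ and $\pi l\in\z$. The last condition says that $l\perp\varphi(\f_0)$.
\end{proof}

\section{Classification of type I}

The transvection algebra of a compact space is compact. We select from Section 3 the regular triples with $\g$ compact and semisimple. An index $q$ on a circle or torus stands for a rational subspace of a Cartan subalgebra. Parameters are always counted with $q$ fixed.

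\case{Case $\g$ simple}
Proposition \ref{prop:zero} gives eight pairs with one parameter each. They are regular, except for irrational lines in $\su(3)$.

\case{Case $[\h,\f]\neq0$}
Family (B) gives two spaces of dimension $7$, over $\C P^2$ and $S^4$. It gives two of dimension $8$, over $SU(3)/SU(2)_\st$ and $SU(3)/SO(3)$. Family (D) gives one more. Each has two parameters.

\case{Case of an abelian extension with $\g$ not simple}
By Lemma \ref{lem:read} we have $V=0$ and $A=1$. So $B$ is $\C P^2\times S^2$ or $(S^2)^3$, and $\h=[\fl_\s,\fl_\s]\oplus\fc_0$, where $\fc_0$ has codimension $n-6$ in $\fc$. The admissible forms are the positive definite invariant forms, so there are $p$ parameters. The triple is irreducible exactly when $\fc_0$ does not split along a partition of the factors. This excludes $\C P^2\times S^2$ for $n=8$ and leaves three families.

\smallskip
Lemma \ref{lem:dual} with $\h_0=\h$ decides which pairs have a dual. In case (D) the dual is $SL(3,\C)/SU(3)$ from Proposition \ref{prop:zero}. We have proved the following.

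\begin{theorem}[{\cite[Thm.~3.6]{Storm}}]\label{thm:I}
The compact, simply connected, irreducible naturally reductive spaces of type I and dimension $7$ or $8$ are those of Table \ref{tab:I}. In each row $\Lie G$ is the transvection algebra. The other columns state whether a dual exists and give the number of parameters.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|}
\hline
G/H&\text{dual}&\text{parameters}\\ \hline\hline
SU(3)/S^1_q&\no&1\\
SU(2)^3/T^2_q&\yes&3\\
SO(5)/SO(3)_\ir&\no&1\\
SO(5)/SO(3)_\st&\no&1\\
Sp(2)/Sp(1)_\st&\no&1\\
(SU(3)\times SU(2))/(SU(2)_\st\times S^1_q)&\yes&2\\
(SU(3)\times SU(2))/(SU(2)_\Delta\times S^1)&\yes&2\\
(Spin(5)\times SU(2))/(SU(2)_\Delta\times SU(2))&\yes&2\\
SU(4)/SU(3)&\no&1\\
Spin(7)/G_2&\no&1\\ \hline\hline
SU(3)&\no&1\\
SU(2)^3/S^1_q&\yes&3\\
SO(5)/T^2&\no&1\\
(SU(3)\times SU(2))/SU(2)_{\st\times\mathrm{id}}&\no&2\\
(SU(3)\times SU(2))/SU(2)_{\ir\times\mathrm{id}}&\yes&2\\
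(SU(3)\times SU(3))/SU(3)_\Delta&\yes&2\\ \hline
\end{array}
\]
\caption{Type I, in dimension 7 (above) and 8 (below).}\label{tab:I}
\end{table}

\section{Classification of type II}

Now assume that $\s$ is compact and $\z\ne0$. Family (A) gives four rows of Table \ref{tab:II}, with canonical base space $V$. Family (C) gives one row. There $SU(3)\times SU(2)$ is transitive with isotropy algebra $\e$, and $\h_0$ is the projection of $\h$ to $\s$. So its canonical base space is the member of (B) over $\C P^2$.

All other spaces are abelian extensions with $\f_0\neq\f$ and $\fc_0$ rational. Lemma \ref{lem:read} gives each space and its canonical base. We count parameters with $\fc_0$ fixed. The data then consist of
\begin{enumerate}
\item the $p$ scales of $Q$ on the ideals $\g_i$,
\item the injective map $\fc_\s/\fc_0\to\f$ induced by $\pi$,
\item the vectors $v_i$ of the planes,
\end{enumerate}
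taken modulo $O(\f)$. By Proposition \ref{prop:ab} all these parameters are essential. For a curved factor of a product we have $\pi J_i=Q(J_i,J_i)v_i$. We write $H^{2k+1}$ for the Heisenberg group.

\subsection{Classification of type II in dimension 7}
Here $\f$ is a line, so $\f_0=0$ and the canonical base space is $B$. There are ten choices of $B$:
\begin{gather*}
\R^6,\quad S^2\times\R^4,\quad S^2\times S^2\times\R^2,\quad (S^2)^3,\quad \C P^2\times\R^2,\quad\C P^2\times S^2,\\
\C P^3,\quad\Gr,\quad Z,\quad\F .
\end{gather*}
If $V=0$, the space is $S/H$ with $\Lie H=\ker\pi$, and the only excluded value is $A=1$. If $V\ne0$, then $N$ is a Heisenberg group and $\Lie H$ is the graph of $-\pi$ on $\fl_\s$. There is one parameter for each factor of $B$, and one more if $p>0$.

\subsection{Classification of type II in dimension 8}
Here $\f$ is a plane, and we argue by the dimension of $U$. Note that $A$ is positive definite, because $\s$ is compact.

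\case{Case $\dim U=2$}
Then $\f_0=0$, and $B$ is $\R^6$ or $S^2\times\R^4$. The spaces are $Nil(\R^2,\R^6)$ and $(SU(2)\times Nil(\R^2,\R^4))/\R$. They have $6-1=5$ and $1+6-1=6$ parameters.

\case{Case $\dim U=1$}
Then $B$ has both curved and flat factors, and $N$ is a Heisenberg group. After rotating $U$ to a fixed line, we count $p+2\dim(\fc_\s/\fc_0)+\frac12\dim V$ parameters. The operator $A$ is a positive number.

If $A\ne1$, the canonical base space is $B$. Replacing $\varphi$ by $t\varphi$ multiplies $A$ by $t^2$ and preserves $U$, $\fc_0$, $\pi^{-1}(U)$ and connectedness. So $A=1$ defines a non-empty subfamily with one parameter fewer. On it $\h_0=\fl_\s\cap\pi^{-1}(U)$. There are four possibilities, and in each a generic $\varphi$ is connected.
\begin{enumerate}
\item $B=S^2\times\R^4$. The space is $SU(2)\times H^5$, with $5$ parameters. For $A=1$ the base is $SU(2)\times\R^4$.
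\item $B=\C P^2\times\R^2$. The space is $SU(3)/SU(2)_\st\times H^3$, with $4$ parameters. For $A=1$ the base is $SU(3)/SU(2)_\st\times\R^2$.
\item $B=S^2\times S^2\times\R^2$ and $v_1,v_2$ are parallel. The space is $SU(2)^2/S^1_q\times H^3$, with $5$ parameters. For $A=1$ the base is $SU(2)^2/S^1_q\times\R^2$.
\item $B=S^2\times S^2\times\R^2$ and $v_1,v_2$ are independent. Then $\fc_0=0$, and $\fc_\s\cap\pi^{-1}(U)$ is a line of arbitrary slope $\alpha$. The space is $(SU(2)^2\times H^3)/\R_\alpha$, with $7$ parameters including $\alpha$. For $A=1$ the base is $SU(2)^2/S^1_\alpha\times\R^2$, unless the line is a coordinate axis. In that case the base is $SU(2)\times S^2\times\R^2$, and $5$ parameters remain.
\end{enumerate}

\case{Case $U=0$}
Then $V=0$ and $\dim\fc\ge2$, so $B$ is $\F$, $\C P^2\times S^2$ or $(S^2)^3$. The space is $S/H$ with $\Lie H=\ker\pi$. It is $SU(3)$, $SU(3)/SU(2)_\st\times SU(2)$ or $SU(2)^3/S^1_q$ respectively.

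The map $\varphi$ identifies $\f$ with the plane $\fc\cap\fc_0^\perp$. The data are $Q$ and a positive symmetric operator $A\neq1$ on this plane, so there are $p+3$ parameters. If $1$ is not an eigenvalue of $A$, the canonical base space is $B$.

Otherwise $\f_0$ is a line. It corresponds to the hyperplane $\fc\cap\h_0\supset\fc_0$, which depends on one slope $\alpha$. For each $\alpha$ there are $p+1$ parameters. For $B=\F$ the base is $SU(3)/S^1_\alpha$.

If $B$ is a product, then $0\ne\xi\in\f_0$ satisfies
\[
\xi=A\xi=\sum_iQ(J_i,J_i)\ip{v_i}{\xi}v_i .
\]
If only one of the numbers $\ip{v_i}{\xi}$ were non-zero, that $v_i$ would be parallel to $\xi$ and orthogonal to the other vectors. This contradicts connectedness. If all are non-zero, the base is $(SU(3)\times SU(2))/(SU(2)_\st\times S^1_\alpha)$ or $SU(2)^3/T^2_\alpha$. The last possibility is that $B=(S^2)^3$ and, say, only $\ip{v_3}{\xi}$ vanishes. Then $\h_0=\fc_0\oplus\R J_3$ is determined by $\fc_0$. The base is $SU(2)^2/S^1_{q'}\times S^2$, and there are $4$ parameters.

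All these families occur. Indeed, if $\varphi$ is not connected, the $v_i$ lie on two perpendicular eigenlines of $A$. This does not happen for generic $A$, nor when all $\ip{v_i}{\xi}$ are non-zero, nor when $v_1,v_2,v_3$ are pairwise independent.

\smallskip
In every row with $\s\ne0$ the ideal $\z$ is central. So Lemma \ref{lem:dual}(a) gives a dual whenever some $(\g_i,\pr_i\h_0)$ is symmetric. In the other rows $\s$ is zero or simple, and Lemma \ref{lem:dual}(b) shows that there is none. This completes the proof of the second theorem.

\begin{theorem}[{\cite[Thm.~4.4]{Storm}, corrected}]\label{thm:II}
Consider the simply connected, irreducible naturally reductive spaces of type II and dimension $7$ or $8$ whose canonical base space has compact semisimple factor. They are exactly those of Table \ref{tab:II}. The table gives the canonical base space, states whether a dual exists, and gives the number of parameters.
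\end{theorem}

\begin{notation}
An index $\alpha$ is a real slope. When it is irrational, the canonical base space is only locally homogeneous. An entry $k+1$ means $k$ parameters for each fixed $\alpha$. The group $Nil(\su(2),\R^4)$ is the quaternionic Heisenberg group.
\end{notation}

\begin{table}[ht]
\footnotesize
\[
\begin{array}{|c|c|c|c|}
\hline
\text{space}&\text{canonical base space}&\text{dual}&\text{par.}\\ \hline\hline
H^7&\R^6&\no&3\\
Nil(\su(2),\R^4)&\R^4&\no&1\\
(SU(2)\times H^5)/\R\ ^\dagger&S^2\times\R^4&\yes&4\\
(SU(2)^2\times H^3)/(S^1_q\times\R)\ ^\dagger&S^2\times S^2\times\R^2&\yes&4\\
(SU(3)\times H^3)/(SU(2)_\st\times\R)\ ^\dagger&\C P^2\times\R^2&\yes&3\\
Sp(2)/Sp(1)_\st&Z&\no&2\\
SU(3)/S^1_q&\F&\no&2\\
SO(5)/SO(3)_\st&\Gr&\yes&2\\
SU(4)/SU(3)&\C P^3&\yes&2\\
(SU(3)\times SU(2))/(SU(2)_\st\times S^1_q)&\C P^2\times S^2&\yes&3\\
SU(2)^3/T^2_q&(S^2)^3&\yes&4\\ \hline\hline
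Nil(\R^2,\R^6)&\R^6&\no&5\\
Nil(\su(2),\R^5)&\R^5&\no&1\\
Nil(\fu(2),\R^4)&\R^4&\no&2\\
(SU(2)\times Nil(\R^2,\R^4))/\R&S^2\times\R^4&\yes&6\\
SU(2)\times H^5&S^2\times\R^4&\yes&5\\
SU(2)\times H^5&SU(2)\times\R^4&\no&4\\
SU(3)/SU(2)_\st\times H^3&\C P^2\times\R^2&\yes&4\\
(SU(2)^2\times H^3)/\R_\alpha&S^2\times S^2\times\R^2&\yes&6+1\\
SU(2)^2/S^1_q\times H^3&S^2\times S^2\times\R^2&\yes&5\\
(SU(2)^2\times H^3)/\R_\alpha&SU(2)^2/S^1_\alpha\times\R^2&\yes&5+1\\
SU(2)^2/S^1_q\times H^3&SU(2)^2/S^1_q\times\R^2&\yes&4\\
SU(3)/SU(2)_\st\times H^3&SU(3)/SU(2)_\st\times\R^2&\no&3\\
SU(2)\times(SU(2)\times H^3)/\R\ ^\dagger&SU(2)\times S^2\times\R^2&\yes&5\\
SU(3)&SU(3)/S^1_\alpha&\no&2+1\\
SU(2)^3/S^1_q&SU(2)^3/T^2_\alpha&\yes&4+1\\
SU(2)^3/S^1_q&SU(2)^2/S^1_{q'}\times S^2&\yes&4\\
(SU(3)\times SU(2))/SU(2)_{\st\times\mathrm{id}}&(SU(3)\times SU(2))/(SU(2)_\Delta\times S^1)&\yes&3\\
SU(3)/SU(2)_\st\times SU(2)&(SU(3)\times SU(2))/(SU(2)_\st\times S^1_\alpha)&\yes&3+1\\
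SU(3)&\F&\no&4\\
SU(3)/SU(2)_\st\times SU(2)&\C P^2\times S^2&\yes&5\\
SU(2)^3/S^1_q&(S^2)^3&\yes&6\\
Nil(\su(3),0)=\R^8&\text{point}&\no&1\\ \hline
\end{array}
\]
\caption{Type II, in dimension 7 (above) and 8 (below).}\label{tab:II}
\end{table}

\begin{remark}\label{rem:corr}
Table \ref{tab:II} corresponds row by row to the table in the arXiv version of \cite{Storm}. For an entry $k+1$, that table prints $k$, except over $SU(3)/S^1_\alpha$, where it prints $3$. This is only a question of whether $\alpha$ is counted.

The rows marked $\dagger$ differ in substance. In \cite{Storm} they read
\[
S^2\times H^5,\qquad S^2\times S^2\times H^3,\qquad \C P^2\times H^3,\qquad SU(2)\times S^2\times H^3 .
\]
By Lemma \ref{lem:read}(i), the actual spaces fibre over the vector space $V=N/[N,N]$, with fibres
\[
S^3,\qquad SU(2)^2/S^1_q,\qquad S^5,\qquad S^3\times S^3 .
\]
In each case the second Betti number is one less than that of the printed manifold, so the two are not homeomorphic. In the second of these rows \cite{Storm} also counts five parameters. The fifth is the slope of $\fc_0$, and it must be rational for the space to exist.
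\end{remark}

\end{document}
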